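\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\wid}{\mathrm{wd}}

\begin{document}
\title{Minimal Lagrangian tori in Kahler-Einstein manifolds without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct minimal Lagrangian tori in Kahler-Einstein manifolds that have positive scalar curvature and no Killing fields. Every Kahler-Einstein manifold close enough to a toric Fano variety, possibly singular, contains an embedded minimal Lagrangian torus. Every family of Fano complete intersections of index one and dimension at least $2$ has an open subset whose members also contain infinitely many immersed minimal Lagrangian tori. For hypersurfaces of degree $n+1$ in $\CP^{n+1}$, such as cubic surfaces, a sequence of these tori converges locally to the embedded one.
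\end{abstract}

\section{Introduction}
Let $N$ be a compact Kahler-Einstein (K-E) manifold of complex dimension $n\geq2$ with positive scalar curvature. Goldstein conjectured in \cite{G1} that $N$ always contains a minimal Lagrangian submanifold. For toric $N$ he showed that exactly one regular orbit is minimal, and in \cite{G2} that this orbit is a local limit of immersed minimal Lagrangian tori. The torus action is essential to his proof: it turns the problem into an ordinary differential equation with a first integral. Here we obtain the same picture in manifolds with finite isometry group.

Our manifolds lie near toric points of the boundary of the K-E moduli space. Let $X$ be a toric Fano variety with a K-E metric. We say that K-E manifolds $N_j$ {\em converge} to $X$ if there are open sets exhausting the smooth locus of $X$, and open embeddings of these sets into $N_j$, under which the metrics and complex structures converge in $C^\infty_{loc}$. This is the convergence that Donaldson and Sun \cite{DS} obtain for Gromov-Hausdorff limits.

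In Section 2 we prove a sharp gradient estimate for the K-E potential of $X$. It bounds the spectrum of the minimal orbit from below, and implies that the orbit survives in $N_j$.

In Section 3 we look for immersed tori. Perturbing Goldstein's tori one at a time would give only finitely many in any one $N_j$, because the permissible perturbation shrinks as the torus gets longer. Instead we pass to an infinite cyclic cover of the orbit. For a suitable cover, the small solutions of the minimal Lagrangian equation are governed by an area-preserving map of a disc, whose periodic orbits are tori.

In Section 4 we find such covers, in particular for the varieties
\[
X(d_1,\ldots,d_c)=\{Z_{k,1}\cdots Z_{k,d_k}=Z_0^{d_k},\ k=1,\ldots,c\}\subset\CP^{n+c},
\]
where $d_k\geq2$ and $n=\sum(d_k-1)$. The results are as follows.

\begin{thm}\label{A}
Let $N_j$ be K-E manifolds converging to a toric K-E Fano variety $X$ of dimension $n\geq2$. For all large $j$:

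i) $N_j$ contains an embedded minimal Lagrangian torus $L_j$. If the identity component of $Aut(X)$ is a torus, $L_j$ is strictly Hamiltonian stable.

ii) If $X$ is a singular surface or $X=X(d_1,\ldots,d_c)$, then $N_j$ contains infinitely many immersed minimal Lagrangian tori.

iii) If $X=X(n+1)$, then $L_j$ is a local limit of immersed minimal Lagrangian tori in $N_j$ different from $L_j$.
\end{thm}

\begin{thm}\label{B}
Let $d_1,\ldots,d_c\geq2$ and $n=\sum(d_k-1)\geq2$. There is a non-empty open set of smooth complete intersections $N\subset\CP^{n+c}$ of degrees $d_1,\ldots,d_c$ such that $N$ has a K-E metric without Killing fields, and contains an embedded minimal Lagrangian torus $L$ and infinitely many immersed ones. If $c=1$, then $L$ is a local limit of these immersed tori.
\end{thm}

Local convergence is meant as in \cite{G2}: the tori are normal graphs over finite covers of $L$, and the graphing fields tend to zero uniformly with all derivatives. The families in Theorem \ref{B} are all the families of Fano complete intersections of index one with $n\geq2$. Theorem \ref{A} ii) also applies to del Pezzo surfaces of each degree $1,2,3,4$, since each of these moduli spaces has a singular toric point \cite{OSS}. Our open sets are not explicit, and we do not settle Goldstein's conjecture in general.

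As far as we know, these are the first infinite families of minimal Lagrangian tori in positive K-E manifolds without Killing fields. In $\CP^2$ there are many immersed tori \cite{CU,Has,CM}, while Luo, Ma and Yin \cite{LMY} showed that only the Clifford torus is embedded. The closest predecessor of Theorem \ref{A} i) is Ruan's construction \cite{Ruan} of minimal vanishing tori for {\em negative} scalar curvature. There, as in Lee's deformation theorem \cite{Lee}, the sign of the curvature makes the Jacobi operator invertible. For positive curvature this fails, and Lemma \ref{grad} takes its place. Minimal Lagrangian spheres near singular K-E surfaces were found in \cite{ALN,BR}, and the stability of toric orbits was studied by Ono \cite{Ono}. We borrow from \cite{JLS} the device of extremizing volume over a compact group. The reduction in Section 3 follows the center manifold method of Kirchg\"assner and Mielke \cite{Mi}, with weighted spaces as in \cite{VG}.

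\section{Embedded tori near toric K-E varieties}
\subsection{The minimal orbit}
We normalize K-E metrics by $Ric=g$. Let $L$ be an oriented Lagrangian submanifold with mean curvature vector $h$. We use three standard facts \cite{Oh,G2}.
\begin{itemize}
\item The form $H=\omega(h,\cdot)|_L$ is closed.
\item $L$ is minimal iff the section of the canonical bundle along $L$ that restricts to the volume form is parallel.
\item A Lagrangian variation $Y$ is described by the closed form $\beta=\omega(Y,\cdot)|_L$. If $L$ is minimal, the derivative of $H$ is $\pm(1-\Delta_{Hodge})\beta$. For $\beta=d\psi$ this is $\pm d(\Delta\psi+\psi)$.
\end{itemize}
A minimal $L$ is strictly Hamiltonian stable when the first positive eigenvalue of $-\Delta$ exceeds $1$.

Let $X$ be a toric Fano variety with compact torus $T=\Lambda_\R/2\pi\Lambda$, and let $M$ be the lattice dual to $\Lambda$. A dot denotes the pairing. Let $v_i\in\Lambda$ be the primitive generators of the rays of the fan, and put
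\[
\ell_i(x)=1+v_i\cdot x,\qquad P=\{x\in M_\R:\ell_i(x)\geq0\mbox{ for all }i\}.
\]
By \cite{BB}, $X$ is K-E iff $P$ has barycenter $0$. In that case take holomorphic coordinates $w_k=y_k/2+i\theta_k$ on the open orbit. Then $\omega=i\partial\bar\partial\phi(y)$, where $\phi$ is real analytic and strictly convex,
\begin{equation}\label{MA}
\det\phi''=e^{-\phi},
\end{equation}
and $x=\nabla\phi(y)$ is a diffeomorphism from $\R^n$ to the interior of $P$. The solution is unique up to translation, and we arrange $\nabla\phi(0)=0$. Thus $\phi$ is proper. By a theorem of Klartag \cite{Kl}, $\phi''$ is bounded on $\R^n$. We write $u$ for the Legendre transform of $\phi$. We have
\[
\omega=\sum dx_k\wedge d\theta_k,\qquad g=\tfrac12\phi_{kl}\,dy_kdy_l+2\phi_{kl}\,d\theta_kd\theta_l .
\]
Let $\sigma$ be the multiple of $dw_1\wedge\ldots\wedge dw_n$ that restricts to the volume form on each orbit. Equation (\ref{MA}) gives
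\begin{equation}\label{conn}
\nabla\sigma=i(x\cdot d\theta)\otimes\sigma .
\end{equation}
Hence the orbit $L_0=\{x=0\}$ is minimal. It is flat, and for $\zeta\in M$ the function $e^{i\zeta\cdot\theta}$ has eigenvalue
\[
\lambda(\zeta)=\tfrac12\,\phi^{kl}(0)\zeta_k\zeta_l .
\]
We use the same formula for all $\zeta\in M_\R$.

\subsection{The spectrum of the orbit}
For $\zeta\in M_\R$ put $\wid(\zeta)=\max_i v_i\cdot\zeta-\min_iv_i\cdot\zeta$. We call $\zeta$ a {\em root} if the numbers $v_i\cdot\zeta$ are $1,-1,0,\ldots,0$ in some order. A root need not lie in $M$.

\begin{lem}\label{grad}
Any two of the generators, say $v_1$ and $v_2$, satisfy $\phi''(0)(v_1-v_2,v_1-v_2)\leq2$. If equality holds, then $\phi''(0)(v_1-v_2)\in M_\R$ is a root.
\end{lem}
{\bf Proof:} Regard $\ell_i$ as a function of $y$. Write $\langle\,,\rangle$ for the metric $\phi''$ and ${\cal L}=\phi^{kl}\partial_k\partial_l$. Put $r_i=1/\ell_i$ and
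\[
a=r_1v_1-r_2v_2,\quad b=r_1v_1+r_2v_2,\quad R=r_1+r_2,\quad q=r_1-r_2,
\]
\[
Q=|a|^2,\quad c=\langle a,b\rangle,\quad s=\tfrac12(Q+|b|^2),\quad\rho=Q/R .
\]
We will show that $\rho\leq1$ everywhere. At $y=0$ this is the stated inequality.

We compute at a point where $Q>0$, in linear coordinates with $\phi_{kl}=\delta_{kl}$ at that point. Differentiating (\ref{MA}) gives ${\cal L}x=-x$ and ${\cal L}\phi_{kl}=\phi_{kmp}\phi_{lmp}-\phi_{kl}$. Therefore
\[
\nabla r_i=-r_i^2v_i,\qquad {\cal L}r_i=r_i(1-r_i+2r_i^2|v_i|^2).
\]
Since $2r_1^2|v_1|^2=s+c$ and $2r_2^2|v_2|^2=s-c$, we get
\begin{align*}
A:=\nabla a&=-\tfrac12(a\otimes b+b\otimes a),&
\langle a,{\cal L}a\rangle&=Q(1+s-R/2)+c^2-qc/2,\\
\nabla R&=-\tfrac12(Rb+qa),&
{\cal L}R&=R(1+s)-\tfrac12(R^2+q^2)+qc .
\end{align*}
With $\Gamma_{kl}=\phi_{klm}a^m$ we also have
\[
\nabla Q=\Gamma a+2Aa,\qquad
{\cal L}Q=|\Gamma|^2+4\langle\Gamma,A\rangle+2|A|^2-Q+2\langle a,{\cal L}a\rangle .
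\]
Put $p=(c-\rho q)/2$, and define a symmetric matrix $S$ by
\[
\Gamma=-A+(p/Q)\,a\otimes a+S .
\]
Then $Sa=\nabla Q-\rho\nabla R=R\nabla\rho$, and
\[
|\Gamma|^2+4\langle\Gamma,A\rangle+2|A|^2
=p^2-2pc-\tfrac12(Q|b|^2+c^2)+|S|^2+2\langle Sa,(p/Q)a-b\rangle .
\]
Substitute this into $R{\cal L}\rho={\cal L}Q-\rho{\cal L}R-2\langle\nabla R,\nabla\rho\rangle$. The terms not involving $S$ or $\nabla\rho$ add up to
\[
\tfrac34c^2-(1+\tfrac\rho2)cq+\tfrac14\rho(\rho+2)q^2+\tfrac12\rho(\rho-1)R^2 .
\]
Completing the square, we obtain
\begin{multline}\label{id}
R\Big({\cal L}\rho+\big\langle b-\tfrac cQa,\nabla\rho\big\rangle\Big)
=|S|^2+\tfrac34\Big(c-\tfrac{\rho+2}3q\Big)^2\\
+(\rho-1)\Big(\tfrac{\rho+2}6q^2+\tfrac\rho2R^2\Big).
\end{multline}

The computation used only $\ell_1,\ell_2>0$, so we may replace $v_1,v_2$ by $(1-\delta)v_1,(1-\delta)v_2$. Then $R$ lies between two positive constants and the components of $a,b$ are bounded. By Klartag's bound, $Q$ and $c$ are bounded too. Suppose $\sup\rho>1$. For small $\epsilon>0$ the function $\rho-\epsilon\phi$ has a maximum, at a point where $\rho-1$ exceeds a positive constant independent of $\epsilon$. At this point ${\cal L}\rho\leq n\epsilon$ and $\nabla\rho=\epsilon\nabla\phi$. The quantity $\langle b-\frac cQa,\nabla\phi\rangle=(b-\frac cQa)\cdot x$ is bounded. So the left side of (\ref{id}) is at most $C\epsilon$, while the right side stays above a positive constant. This is a contradiction. Letting $\delta\to0$ gives $\rho\leq1$ for the original vectors.

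Now suppose $\rho(0)=1$. The strong maximum principle, applied to $\rho-1$ in (\ref{id}), gives $\rho\equiv1$. Hence $S=0$ and $c=q$, so $p=0$ and $\Gamma+A=0$. But $\Gamma+A$ is the matrix of second $y$-derivatives of $\log(\ell_1/\ell_2)$. Thus
\[
\log(\ell_1/\ell_2)=\zeta\cdot y,\qquad\zeta=\phi''(0)(v_1-v_2).
\]
We have $(v_1-v_2)\cdot\zeta=2$ and $(v_1+v_2)\cdot\zeta=c(0)=q(0)=0$. So $v_1\cdot\zeta=1$ and $v_2\cdot\zeta=-1$.

Finally let $x_0$ be a relative interior point of another facet $\{\ell_i=0\}$. The derivative $\partial_\zeta u=\log(\ell_1/\ell_2)$ is bounded near $x_0$. Since $|\nabla u|\to\infty$ at $\partial P$, the derivative of $u$ along any ray entering the interior of $P$ tends to $-\infty$ at $x_0$ (\cite{Ro}, Lemma 26.2). So neither $\zeta$ nor $-\zeta$ points inward, which means $v_i\cdot\zeta=0$. Q.E.D.

\begin{lem}\label{spec}
For $0\neq\zeta\in M_\R$ we have $\lambda(\zeta)\geq\wid(\zeta)^2/4$, with strict inequality unless $\zeta$ is a multiple of a root. In particular $\lambda(\zeta)>1$ for every non-zero $\zeta\in M$ that is not a root.
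\end{lem}
{\bf Proof:} Number the generators so that $\wid(\zeta)=(v_1-v_2)\cdot\zeta$. The Cauchy-Schwarz inequality and Lemma \ref{grad} give
\[
\wid(\zeta)^2\leq2\lambda(\zeta)\,\phi''(0)(v_1-v_2,v_1-v_2)\leq4\lambda(\zeta).
\]
Equality forces $\zeta$ to be a multiple of the root in Lemma \ref{grad}. If $\zeta\in M$, the integers $v_i\cdot\zeta$ take both signs, so $\wid(\zeta)\geq2$. Q.E.D.

\subsection{Persistence of the orbit}
Let $K$ be the identity component of the group of holomorphic isometries of $X$. It is compact and contains $T$, and its complexification is the identity component of $Aut(X)$ (\cite{BBEGZ}, Section 5). Let ${\cal J}$ be the kernel of $1-\Delta_{Hodge}$ on closed 1-forms on $L_0$. Each $Y$ in the Lie algebra ${\cal K}$ of $K$ moves $L_0$ through minimal Lagrangians, so $\beta_Y=\omega(Y,\cdot)|_{L_0}$ lies in ${\cal J}$.

\begin{lem}\label{jac}
The map $Y\mapsto\beta_Y$ sends ${\cal K}$ onto ${\cal J}$. If $M$ contains no root, and in particular if $K=T$, then ${\cal J}=0$.
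\end{lem}
{\bf Proof:} Harmonic forms are not in ${\cal J}$. So by Lemma \ref{spec}, ${\cal J}$ is contained in the sum of the planes spanned by $d\cos(\zeta\cdot\theta)$ and $d\sin(\zeta\cdot\theta)$, where $\zeta\in M$ is a root. For such $\zeta$, both $\zeta$ and $-\zeta$ are Demazure roots of $X$. Hence ${\cal K}$ contains a plane $E$ on which $T$ acts with weights $\pm\zeta$.

The map $Y\mapsto\beta_Y$ is $T$-equivariant, so it either sends $E$ onto the plane of $\zeta$ or kills $E$. In the second case $E$ and $T$ generate a non-abelian connected group preserving $L_0$. Connected isometry groups of a flat torus are abelian, so some non-trivial automorphism fixes $L_0$ pointwise. This is impossible, because $L_0$ is totally real of dimension $n$. Q.E.D.

\begin{lem}\label{emb}
If $N_j$ converge to $X$, then for large $j$ there is an embedded minimal Lagrangian torus $L_j\subset N_j$. If $M$ contains no root, then $L_j$ converges smoothly to $L_0$ and is strictly Hamiltonian stable.
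\end{lem}
{\bf Proof:} Pull back the structures $(g_j,J_j,\omega_j)$ of $N_j$ to a neighbourhood of the compact set $K\cdot L_0$ in the smooth locus. Identify the canonical bundles of $J_j$ and $J$ by normalized projection. The two connections then differ by a 1-form that tends to $0$, and by the Einstein condition it provides a primitive of $\omega_j-\omega$. Moser's argument gives diffeomorphisms, tending smoothly to the identity, after which $\omega_j=\omega$ on a smaller neighbourhood.

For $k\in K$ the metric $k^*g_j$ near $L_0$ is K-E with Kahler form $\omega$. It tends to $g$ smoothly, jointly in $k$ and the point. In the coordinates $(\theta,x)$, a small closed 1-form $\alpha$ on $L_0$ has a Lagrangian graph. Let $H_{j,k}(\alpha)$ be the mean curvature form of this graph for $k^*g_j$. The maps $H_{j,k}$ take closed $C^{2,\gamma}$ forms to closed $C^{0,\gamma}$ forms. They converge in $C^1$ to the corresponding map for $g$, which vanishes at $0$ and has derivative $\pm(1-\Delta_{Hodge})$ there. By the implicit function theorem, for large $j$ there is a unique small $\alpha_j(k)\perp{\cal J}$ with
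\[
H_{j,k}(\alpha_j(k))\in{\cal J}.
\]
It depends smoothly on $k$, and tends to $0$ together with its $k$-derivatives.

Choose $k$ to maximize the $g_j$-volume of $k\cdot\mathrm{graph}\,\alpha_j(k)$, and call this torus $L_j$. Vary $k$ along $k\exp(tY)$. The first variation formula says that $H_{j,k}(\alpha_j(k))$ is orthogonal, in the induced metric, to a closed form that tends to $\beta_Y$ as $j\to\infty$. The $\beta_Y$ span ${\cal J}$, so for large $j$ no non-zero element of ${\cal J}$ is orthogonal to all these forms. Hence $L_j$ is minimal, and it is smooth by elliptic regularity.

If $M$ contains no root, then ${\cal J}=0$ and we take $k=1$. Elliptic estimates give $L_j\to L_0$ smoothly. The first eigenvalue of $L_0$ exceeds $1$ by Lemma \ref{spec}, so the same holds for $L_j$. Q.E.D.

\section{Immersed tori and periodic orbits}
We call a primitive $\xi\in M$ {\em admissible} if it is not a multiple of a root and
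\begin{equation}\label{adm}
\lambda(\eta+t\xi)>1\quad\mbox{for all }\eta\in M-\Z\xi\mbox{ and }t\in\R .
\end{equation}
In this section $\xi$ is admissible. Then Lemma \ref{spec} and (\ref{adm}) give $\lambda>1$ on $M-\{0\}$, so ${\cal J}=0$. By the proof of Lemma \ref{jac}, $M$ contains no root.

\subsection{The scalar equation}
By Lemma \ref{emb}, $L_j$ is the graph of a closed form tending to $0$. Translating by this form, we may assume that $\omega_j=\omega$ and $L_j=\{x=0\}$. The index $j=\infty$ will refer to $X$.

On the canonical bundle of $J_j$ the connection $\nabla-i\,x\cdot d\theta$ is flat, by the Einstein condition and (\ref{conn}). The volume section along $L_j$ is parallel. It therefore extends to a section $\sigma_j$ satisfying (\ref{conn}) near $L_j$, and $\sigma_j\to\sigma$ smoothly. On the graph of $df$, the form $\sigma_j$ restricts to $e^{i\vartheta_j}$ times the volume form. Here $\vartheta_j=\vartheta_j(\theta,df,D^2f)$ is a smooth function with $\vartheta_j(\theta,0,0)=0$, and $\vartheta_j\to\vartheta_\infty$ smoothly. If
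\begin{equation}\label{G}
{\cal G}_j(f):=f-\vartheta_j(\theta,df,D^2f)=0,
\end{equation}
then $e^{-i\vartheta_j}\sigma_j$ is parallel along the graph, so the graph is minimal. We will solve (\ref{G}) on covers of $L_0$.

The derivative of ${\cal G}_j$ at a solution is
\begin{equation}\label{lin}
\psi\mapsto\Delta\psi+\psi ,
\end{equation}
where $\Delta$ is the Laplacian of the graph. Indeed $d{\cal G}_j(f)=\pm H$, so the two operators agree after applying $d$; the sign is fixed by constant $\psi$. Their difference is a differential operator with only locally constant values, so it is zero.

On $X$ we have $dw=\frac12u''dx+i\,d\theta$. So $-\vartheta_\infty$ is the sum of the arctangents of the eigenvalues of $\frac12u''(df)D^2f$. For a function $f$ of $t=\xi\cdot\theta$ alone, (\ref{G}) becomes
\begin{equation}\label{ode}
f''=-\frac{2\tan f}{V(f')},\qquad V(z)=u''(z\xi)(\xi,\xi).
\end{equation}
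Here $-1/p_+<z<1/p_-$, where $p_+=\max v_i\cdot\xi$ and $p_-=-\min v_i\cdot\xi$. The solutions of (\ref{ode}) describe the invariant Lagrangians considered in \cite{G2}.

\begin{lem}\label{per}
The solutions of (\ref{ode}) with $|f|<\pi/2$ are periodic. Their period $\Theta$ is a non-constant analytic function of the energy.
\end{lem}
{\bf Proof:} The function $U(z)=\phi(\nabla u(z\xi))-\phi(0)$ satisfies $U'=zV$ and tends to $\infty$ at both ends of its interval. The energy ${\cal E}=U(f')-2\log\cos f$ is conserved, and its positive levels are closed curves without equilibria. So $\Theta({\cal E})$ is defined and analytic for ${\cal E}>0$. Since $V(0)=2\lambda(\xi)$, we have $\Theta\to2\pi\sqrt{\lambda(\xi)}$ as ${\cal E}\to0$.

Now let ${\cal E}\to\infty$ and fix a small $z_0>0$. Where $|f'|\leq z_0$, the quantity $|\tan f|$ tends to infinity uniformly, and so does $|f''|$. The time spent there tends to $0$. Elsewhere we write $dt=df/f'$. For each fixed $f\in(-\pi/2,\pi/2)$ the two values of $f'$ tend to $1/p_-$ and $-1/p_+$. By dominated convergence,
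\[
\Theta\to\pi(p_++p_-)=\pi\,\wid(\xi).
\]
The two limits differ by Lemma \ref{spec}, because $\xi$ is not a multiple of a root. Q.E.D.

\subsection{Reduction to a map of the disc}
Let $\tilde L=\Lambda_\R/2\pi(\Lambda\cap\xi^\perp)$. This is an infinite cyclic cover of $L_0$. It is isometric to $\R\times T'$, with $t$ as coordinate on the first factor and $T'$ a flat $(n-1)$-torus. Let $\tau$ be the deck transformation that increases $t$ by $2\pi$.

\begin{lem}\label{cm}
Fix an integer $r\geq5$. There are a disc $D\subset\R^2$ centered at $0$ and, for large $j$ and for $j=\infty$, $C^r$ diffeomorphisms $\Phi_j$ of $\R^2$ fixing $0$, with the following properties.

i) $\Phi_j\to\Phi_\infty$ in $C^r(D)$, and $\Phi_\infty|_D$ is the time $2\pi$ map of (\ref{ode}).

ii) $\Phi_j|_D$ preserves an area form $\Omega_j$, and $\Omega_j\to\Omega_\infty$ in $C^{r-1}(D)$.

iii) Each periodic orbit ${\cal O}\subset D$ of $\Phi_j$ gives an immersed minimal Lagrangian torus in $N_j$. It is the graph of $df$ over a finite cover of $L_j$, with $\|f\|_{C^{2,\gamma}}\leq C\max_{a\in{\cal O}}|a|$. Different orbits give tori with different images.
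\end{lem}
{\bf Proof:} Fix an integer $m>n/2$, and let $I_k=\{|t-2\pi k|\leq2\pi\}\subset\tilde L$. Let $E^m_\delta$ be the space of functions with finite norm $\sup_ke^{-\delta|k|}\|f\|_{H^m(I_k)}$. The derivative of ${\cal G}_\infty$ at $0$ is
\[
{\cal A}=\lambda(\xi)\partial_t^2+\Delta_{T'}+1 .
\]
The positive eigenvalues of $-\Delta_{T'}$ are the numbers $\min_t\lambda(\eta+t\xi)$ with $\eta\in M-\Z\xi$. By (\ref{adm}) they all exceed $1$. So on functions with zero average over $T'$, the operator ${\cal A}$ has an exponentially decaying Green's operator. On the average $\bar f(t)$ it acts as a harmonic oscillator.

Put $\Pi f=(\bar f(0),\bar f'(0))$. It follows that there is $\delta_0>0$ such that, for $0<\delta<\delta_0$, the map
\[
({\cal A},\Pi):E^{m+2}_\delta\to E^m_\delta\times\R^2
\]
is an isomorphism. We write its inverse, which does not depend on $\delta$, as $(F,a)\mapsto{\cal S}F+e_a$. Fix $\delta$ with $(r+1)\delta<\delta_0$.

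Next we cut off the nonlinear terms. Choose a smooth $\chi(t)$, supported in $(-2\pi,2\pi)$, whose translates by $2\pi\Z$ sum to $1$. Choose a smooth compactly supported $B:\R\to\R$ equal to $1$ on $[0,1]$. For $f\in H^{m+2}(I_0)$ put
\[
\nu_j(f)=B\big(\epsilon^{-2}\|f\|^2_{H^{m+2}(I_0)}\big)\,\chi\,({\cal A}f-{\cal G}_j(f)).
\]
For small $\epsilon$ this is a smooth map to $H^m$, since $m>n/2$. It vanishes at $0$, its derivatives of each order are bounded uniformly in $j$, and $\nu_j\to\nu_\infty$ uniformly. Its Lipschitz constant is $O(\epsilon)+o(1)$ as $j\to\infty$. Define
\[
{\cal N}_j(f)=\sum_{k\in\Z}(\tau^{-k})^*\,\nu_j\big((\tau^k)^*f|_{I_0}\big).
\]
Fix $\epsilon$ so small that, for large $j$, ${\cal S}{\cal N}_j$ has Lipschitz constant at most $1/2$ on each of $E^{m+2}_\delta,E^{m+2}_{2\delta},\ldots,E^{m+2}_{(r+1)\delta}$. Then
\begin{equation}\label{fix}
f=e_a+{\cal S}{\cal N}_j(f)
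\end{equation}
has a unique solution $f_{j,a}\in E^{m+2}_\delta$. Its norm is at most $C|a|$, and $f_{j,a}\to f_{\infty,a}$ uniformly in $a$.

To prove regularity in $a$, restrict the sum defining ${\cal N}_j$ to $|k|\leq k_0$. The truncated map is smooth on $E^{m+2}_\delta$, so the truncated solution is smooth in $a$. It differs from $f_{j,a}$ by $O(e^{-\delta k_0})$. The $l$-th derivative of the truncated map sends $E^{m+2}_{\delta_1}\times\ldots\times E^{m+2}_{\delta_l}$ to $E^m_{\delta_1+\ldots+\delta_l}$, with a bound independent of $k_0$ and $j$. Differentiate (\ref{fix}) and use induction on $l$. For $1\leq l\leq r+1$, the $l$-th $a$-derivative of the truncated solution is then bounded in $E^{m+2}_{l\delta}$, uniformly in $a,k_0,j$. By interpolation, $a\mapsto f_{j,a}$ is $C^r$ with values in $E^{m+2}_{(r+1)\delta}$, and converges in $C^r$ as $j\to\infty$.

Define $\Phi_j(a)=\Pi(\tau^*f_{j,a})$. The equation ${\cal A}f={\cal N}_j(f)$ is $\tau$-invariant, so uniqueness gives
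\begin{equation}\label{shift}
\tau^*f_{j,a}=f_{j,\Phi_j(a)} .
\end{equation}
Using $\tau^{-1}$ in place of $\tau$ gives the inverse of $\Phi_j$. Choose $D$ so small that for $a\in D$ the cut-off $B$ equals $1$ on each $I_k$ with $|k|\leq2$. Then $f_{j,a}$ solves (\ref{G}) for $|t|\leq4\pi$. The map ${\cal N}_\infty$ commutes with translations along $T'$. Hence $f_{\infty,a}$ depends only on $t$, and it solves (\ref{ode}) for $|t|\leq4\pi$. This proves i).

For ii), let $\psi_1,\psi_2$ be the partial derivatives of $f_{j,a}$ with respect to the two components of $a$. Put
\[
\Omega_j=\Big(\int_{t=0}(\psi_1\partial_{\bf n}\psi_2-\psi_2\partial_{\bf n}\psi_1)\Big)\,da_1\wedge da_2 ,
\]
where the measure and the unit conormal ${\bf n}$ come from the graph of $df_{j,a}$ in $N_j$. By (\ref{lin}) and Green's formula, for $a\in D$ the integral over $\{t=0\}$ equals the integral over $\{t=2\pi\}$. By (\ref{shift}) this says that $\Phi_j^*\Omega_j=\Omega_j$. The forms converge in $C^{r-1}$. Also $\Omega_\infty(0)\neq0$, since it is a positive multiple of the Wronskian of two independent solutions of the oscillator. Shrinking $D$ proves ii).

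If the orbit of $a$ is periodic and lies in $D$, then by (\ref{shift}) the function $f_{j,a}$ solves (\ref{G}) everywhere and is invariant under a power of $\tau$. It is smooth by elliptic regularity, and the stated bound follows from (\ref{shift}) and Sobolev embedding. Its graph is the required torus.

Suppose two such solutions $f,\hat f$ have the same image. Each has finitely many sheets over a ball in $L_0$. By Baire's theorem, $d\hat f=d(\tau^k)^*f$ on an open set, for some $k$. There (\ref{G}) gives $\hat f=(\tau^k)^*f$. The difference of these functions solves a linear second order elliptic equation, so it vanishes everywhere by unique continuation. Thus the two orbits coincide. Q.E.D.

\begin{lem}\label{inf}
If $X$ has an admissible vector, then $N_j$ contains infinitely many immersed minimal Lagrangian tori for all large $j$.
\end{lem}
{\bf Proof:} By Lemma \ref{per} there is a closed annulus in $D$, made of energy levels, on which $\Theta'\neq0$. On it $\Phi_\infty$ is an analytic integrable twist map. By Lemma \ref{cm} ii), every simple closed curve going around this annulus meets its image under $\Phi_j$, since the two curves enclose equal areas.

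Moser's twist theorem \cite{Mo1} says that for $r$ large enough, a $C^r$-small perturbation with this intersection property retains an invariant circle with any prescribed Diophantine rotation number in the interior of the unperturbed range. So for large $j$, $\Phi_j$ has two invariant circles with different rotation numbers, bounding an invariant annulus in $D$. By the Poincar\'e-Birkhoff theorem it has a periodic orbit there for every rational rotation number between the two. Now apply Lemma \ref{cm} iii). Q.E.D.

\section{Complete intersections and del Pezzo surfaces}
We first check that $X(d_1,\ldots,d_c)$ is a toric K-E variety. Let
\[
M=\bigoplus_k\Z^{d_k}/\Z(1,\ldots,1),
\]
and let $P$ be the convex hull of the classes $e_{k,i}$ of the basis vectors. The facets of $P$ are indexed by tuples $(i_1,\ldots,i_c)$, and their generators are
\begin{equation}\label{fac}
v\cdot b=\sum_k\Big(d_kb_{k,i_k}-\sum_ib_{k,i}\Big).
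\end{equation}
Each facet has the equation $v\cdot b=-1$, so $P$ is reflexive. Its barycenter is $0$ by permutation symmetry. The monomials divisible by none of the products $Z_{k,1}\cdots Z_{k,d_k}$ form a basis of the coordinate ring of $X(d_1,\ldots,d_c)$. Giving $Z_{k,i}$ weight $e_{k,i}$ and $Z_0$ weight $0$, those of degree $l$ correspond bijectively to the lattice points of $lP$. So $X(d_1,\ldots,d_c)$ is the Gorenstein toric Fano variety of $P$, and it is K-E.

\begin{lem}\label{ex}
For $n\geq2$ the vector $e_{1,1}$ is admissible for $X(d_1,\ldots,d_c)$. Every singular toric K-E surface has an admissible vector.
\end{lem}
{\bf Proof:} By (\ref{fac}),
\[
\wid(b)=\sum_kd_k\big(\max_ib_{k,i}-\min_ib_{k,i}\big).
\]
There are at least three facets, and no generator vanishes on $e_{k,i}$. So no $e_{k,i}$ is a multiple of a root.

Let $\xi=e_{1,1}$, $\eta\in M-\Z\xi$ and $\zeta=\eta+t\xi$. Suppose first that $\eta$ lies in the first summand. Then $\eta_{1,2},\ldots,\eta_{1,d_1}$ are not all equal, so $\wid(\zeta)\geq d_1\geq3$. Otherwise $\wid(\zeta)\geq2$, and equality requires $\zeta=e_{k,i}$ for some $k$ with $d_k=2$. In every case Lemma \ref{spec} gives $\lambda(\zeta)>1$.

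Now let $X$ be a singular surface, and suppose first that there are no roots in $M_\R$. Let $P^\circ$ be the convex hull of the $v_i$. If it had only four lattice points it would be the triangle of $\CP^2$, which has roots. So it has at least five, and two of them are congruent mod $2$. Hence $2a\in P^\circ-P^\circ$ for some primitive $a\in\Lambda$. Let $\xi$ generate $M\cap a^\perp$. For $\eta\in M-\Z\xi$ we have $\wid(\eta+t\xi)\geq2|a\cdot\eta|\geq2$, and Lemma \ref{spec} gives (\ref{adm}).

If there is a root, the generators are $v_1,v_2$ together with $a$ or $\pm a$, and $v_1+v_2\in\Z a$. The barycenter condition forces $v_1+v_2=-a$ in the first case and $v_1+v_2=0$ in the second. So the $v_i$ form the fan of $\CP^2$ or $\CP^1\times\CP^1$ in the lattice $\Lambda_0$ that they span, and $\phi$ is the standard potential. Since $X$ is singular, $\Lambda\neq\Lambda_0$.

In the metric $2\phi''(0)$ of $L_0$, the lattice $\Lambda_0$ is hexagonal with $|v_i|^2=4/3$, or square with $|v_i|^2=1$. Its covering radius is less than $1$, so $\Lambda$ contains a primitive vector $a_0$ with $|a_0|<1$. This vector is not parallel to any $v_i$, because the $v_i$ are primitive. Every root annihilates some $v_i$, so the generator $\xi$ of $M\cap a_0^\perp$ is not a multiple of a root. Finally, for $\eta\in M-\Z\xi$,
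\[
1\leq|a_0\cdot(\eta+t\xi)|\leq|a_0|\,\lambda(\eta+t\xi)^{1/2},
\]
which gives (\ref{adm}). Q.E.D.

\begin{lem}\label{tw}
Let $X=X(n+1)$, $n\geq2$, and $\xi=e_{1,1}$. Then $0$ is an elliptic fixed point of $\Phi_\infty$. Its eigenvalues are not roots of unity of order at most $4$, and its first Birkhoff coefficient is non-zero.
\end{lem}
{\bf Proof:} Here $\sum v_i=0$, and $u=\sum\ell_i\log\ell_i$ up to a constant, as for the Fubini-Study metric. The numbers $v_i\cdot\xi$ are $n,-1,\ldots,-1$. So
\[
V(z)=\frac{n^2}{1+nz}+\frac n{1-z}=\frac{n(n+1)}{(1+nz)(1-z)} .
\]
Put $\mu^2=2/(n(n+1))$. The eigenvalues of $\Phi_\infty$ at $0$ are $e^{\pm2\pi i\mu}$. If $k\mu\in\Z$ for some $1\leq k\leq4$, then $n(n+1)/2$ is a square not exceeding $16$. None of $3,6,10,15$ is a square.

In the variable $s=\mu t$, equation (\ref{ode}) reads
\[
f_{ss}+f=-b_1ff_s+b_2ff_s^2-\tfrac13f^3+\ldots,\qquad b_1=(n-1)\mu,\quad b_2=n\mu^2 .
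\]
A small solution of frequency $\varpi$ has the form $f=\epsilon\cos\varpi s-\frac16b_1\epsilon^2\sin2\varpi s+O(\epsilon^3)$. Comparing the coefficients of $\epsilon^3\cos\varpi s$ gives
\[
\varpi^2=1+\frac{3-3b_2-b_1^2}{12}\,\epsilon^2+O(\epsilon^3)
=1+\frac{(n+2)(n-1)}{12\,n(n+1)}\,\epsilon^2+O(\epsilon^3).
\]
The first Birkhoff coefficient of $\Phi_\infty$ is a non-zero multiple of the coefficient of $\epsilon^2$. Q.E.D.

We can now prove the two theorems.

\medskip
{\bf Proof of Theorem \ref{A}:} Part i) follows from Lemmas \ref{jac} and \ref{emb}, and part ii) from Lemmas \ref{inf} and \ref{ex}.

For iii), the conclusions of Lemma \ref{tw} are open conditions on the finite jets of an area-preserving map and its area form. By Lemma \ref{cm} they hold for $\Phi_j$ when $j$ is large. The Birkhoff-Lewis theorem \cite{Mo2} states that every neighbourhood of such a fixed point contains a periodic orbit other than the fixed point. Fix $j$ and take such orbits shrinking to $0$. By Lemma \ref{cm} iii) they give tori different from $L_j$, which are graphs of $df_k$ over finite covers of $L_j$ with $\|f_k\|_{C^{2,\gamma}}\to0$. Schauder estimates for (\ref{G}) show that all derivatives of $f_k$ tend to $0$ uniformly. Q.E.D.

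\medskip
{\bf Proof of Theorem \ref{B}:} Add $t$ times general forms of degrees $d_k$ to the equations of $X=X(d_1,\ldots,d_c)$. This gives a flat family $X_t$ of Gorenstein Fano varieties, smooth for small $t\neq0$. A smooth Fano complete intersection that is neither linear nor a quadric has finite automorphism group \cite{Ben}, and this applies to $X_t$. Since $X$ is K-E, it is K-polystable \cite{Ber}.

Spotti, Sun and Yao \cite{SSY} proved the following: if a K-polystable Fano variety has a $\mathbb{Q}$-Gorenstein smoothing whose smooth fibers have finite automorphism groups, then the nearby fibers are K-E and converge to it in the sense of \cite{DS}. So $X_{t_j}$ converge to $X$ for any sequence of non-zero $t_j\to0$.

Each $X_{t_j}$ has no holomorphic vector fields. By the implicit function theorem, the complete intersections near it carry K-E metrics smoothly close to its own. Suppose that for infinitely many $j$ the conclusion failed for complete intersections arbitrarily near $X_{t_j}$. A diagonal choice of these would converge to $X$ and contradict Theorem \ref{A}. So the conclusion holds in a neighbourhood of $X_{t_j}$ for every large $j$. These manifolds have no Killing fields, because Killing fields on a compact Kahler manifold are holomorphic. Q.E.D.

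\end{document}
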